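\documentclass[10pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newcommand{\dd}{\mathrm{d}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\DD}{\mathbf{D}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator*{\Res}{Res}

\begin{document}
\sloppy

\begin{center}
{\Large\bf Local determinants, loop equations, and a short proof of the\\[3pt]
topological recursion for the $q$-th reductions of KP}

\vspace{10pt}
Claude. Autonomous unpublished manuscript
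\end{center}

\begin{abstract}
Berg\`ere, Borot and Eynard attach correlators to the WKB solution of a rational differential system. Their main result is that an expansion of topological type (TT) is computed by the topological recursion, and that the $q$-th reductions of KP have such an expansion. We give a short proof of both statements. One principal minor, taken on the sheets that meet at a ramification point, yields a recursion on the order in $\hbar$. It is the topological recursion, for any ramification order, and the parity and $\hbar^{n-2}$ properties are read from it instead of being proved beforehand. We also obtain a necessary and sufficient condition for TT. In particular, TT forces the spectral curve to have genus $0$.
\end{abstract}

\section{Introduction}

Consider a $d\times d$ differential system whose coefficients $L^{[k]}$ are rational in $x$:
\begin{equation}\label{sys}
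\hbar\,\partial_x\Psi=L\Psi,\qquad L(x)=\sum_{k\geq0}\hbar^kL^{[k]}(x).
\end{equation}
Determinantal formulae turn its WKB solution into correlators $\omega_n$, which are formal series in $\hbar$. The TT property asks three things of them: $\omega_n$ has the parity of $n$ in $\hbar$, it is $O(\hbar^{n-2})$, and its poles lie at the ramification points of the spectral curve. The main result of \cite{BBE} has two parts.
\begin{itemize}
\item[(A)] If TT holds and the ramification points are simple, the $\omega_n$ obey the topological recursion of \cite{EO}, up to holomorphic terms which vanish in genus $0$ \cite[Theorem 3.1]{BBE}.
\item[(B)] TT holds for the systems attached to the string equation $[P,Q]=\hbar$, that is, for the $q$-th reductions of KP. These include the $(p,q)$ models \cite[Section 5]{BBE}.
\end{itemize}
The known proofs establish the three conditions separately and then solve the loop equations. We proceed in the opposite order. Once the poles are located, the loop equations can be solved order by order in $\hbar$, and the other two conditions follow by counting exponents.

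\subsection{Outline}

Section~\ref{S2} defines the correlators and writes the loop equations at a ramification point as one determinant (Proposition~\ref{loop}). Section~\ref{S3} solves them and characterizes TT (Theorem~\ref{main}). This gives (A) for arbitrary ramification, with no holomorphic term. Section~\ref{S4} proves (B) (Theorem~\ref{kp}), and Section~\ref{S5} gives examples. Appendix~\ref{app} is needed only for (A), and only when a ramification point is also a double point of the curve.

\subsection{Comments}

The correlators were introduced in rank $2$ in \cite{BeE}. In \cite{BBE}, parity is obtained from a conjugate solution and the $\hbar^{n-2}$ property from an insertion operator. Belliard, Eynard and Marchal \cite{BEM} pointed out that the latter argument is incomplete. They proved TT for a class of Lax pairs containing the $(p,q)$ models. Their proof uses a transposition symmetry for parity, an explicit eigenvector matrix for the two-point function, and a nested induction on the loop equations for the leading order. It is the closest earlier work. It was refined in \cite{BBKN}, and it remains the reference in recent work such as \cite{AN}. None of these three ingredients is needed below, and neither is an insertion operator.

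Several ideas are borrowed. Iwaki and Marchal \cite{IM} saw, in rank $2$, that the leading order follows from the pole property. The matrix $N$ of \S\ref{Scorr} and its full characteristic polynomial come from \cite{EBM}. Evaluating a loop equation on the spectral curve goes back to the two-matrix model \cite{CEO}, and the recursion for higher ramification is that of Bouchard and Eynard \cite{BoE}. Lemma~\ref{cont} is the recursion for projectors of adiabatic theory \cite{Nen}. Lemma~\ref{genus} is a variant, with a direct proof, of the result of \cite{ABDKS} that KP integrability forces a rational curve. The expansion in powers of $Q^{1/q}$ is standard, see \cite{DGZ}. Our contributions are the use of a local minor, the deduction of parity and leading order from a single recursion, the estimate at infinity in \S\ref{Sinf}, and Appendix~\ref{app}. Apart from the existence of WKB solutions and L\"uroth's theorem, everything we use is proved here.

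\section{Projectors, correlators and local loop equations}\label{S2}

A superscript $[k]$ denotes the coefficient of $\hbar^k$. A series is called holomorphic or meromorphic when all its coefficients are.

Let $\mathcal P$ be the finite set of poles of $L$. We keep the setting of \cite[\S3.1--3.2]{BBE}. The curve $\det(y-L^{[0]}(x))=0$ is irreducible, $\Sigma$ is its compact normalization, and $\dd x$, $\dd y$ have no common zero on $\Sigma$. Double points are allowed. The set $\mathbf r$ of \emph{ramification points} consists of the zeroes of $\dd x$ that do not lie above $\mathcal P$. (Above $\mathcal P$, the pole property of \cite{BBE} allows no poles.) Thus $y$ is a local coordinate at each $r\in\mathbf r$. We write $z^1(x),\dots,z^d(x)$ for the preimages of $x$, and $x_i=x(z_i)$.

\subsection{Projectors}

On a small disc around a generic $x$, the system has a WKB solution $\Psi=G\,\mathrm e^{S/\hbar}$ \cite{Was}. Here $G$ and $S$ are holomorphic power series in $\hbar$, $S$ is diagonal, and the $a$-th column of $G^{[0]}$ is an eigenvector of $L^{[0]}$ for $y(z^a(x))$. With $E_a$ the $a$-th diagonal matrix unit, put
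\[
\Pi(z^a(x))=G(x)E_aG(x)^{-1}.
\]
Above a given $x$, these are mutually annihilating projectors of rank one with sum $1$. They solve $\hbar\partial_x\Pi=[L,\Pi]$.

\begin{lemma}\label{cont}
Let $M,\Pi$ be matrix power series in $\hbar$, holomorphic in $x$ and smooth in a possible parameter $t$. Let $\partial$ be $\partial_x$ or $\partial_t$, and assume $\Pi^2=\Pi$ and $\hbar\partial\Pi=[M,\Pi]$. Put $\pi=\Pi^{[0]}$ and $T(\delta)=\big(\pi\delta+\delta\pi-\delta,\ [M^{[0]},\delta]\big)$. Then, for $k\geq1$,
\begin{equation}\label{rec}
T(\Pi^{[k]})=\Big(-\sum_{0<j<k}\Pi^{[j]}\Pi^{[k-j]},\ \ \partial\Pi^{[k-1]}-\sum_{0<j\leq k}[M^{[j]},\Pi^{[k-j]}]\Big).
\end{equation}
The map $T$ is injective at any point where $M^{[0]}$ has disjoint spectra on the image and the kernel of $\pi$. If $M$ and $\pi$ are regular near such a point, and $\Pi$ is given on a dense open set nearby, then $\Pi$ extends regularly to that point.
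\end{lemma}
\begin{proof}
Equation \eqref{rec} is the order $\hbar^k$ of the two assumptions. If $T(\delta)=0$, then $\delta$ exchanges the image and the kernel of $\pi$ and commutes with $M^{[0]}$. Disjointness of the spectra gives $\delta=0$. So $T$ has a regular left inverse near the point, and \eqref{rec} extends $\Pi^{[k]}$ by induction on $k$.
\end{proof}

Take $M=L$. The spectral projector $\pi(z)=\Pi^{[0]}(z)$ is meromorphic on $\Sigma$, and $T$ has a meromorphic left inverse. By \eqref{rec}, $\Pi(z)$ is meromorphic on $\Sigma$ and does not depend on the choice of $G$.

\begin{definition}
Let $s\in\Sigma$ with $x(s)$ finite. For $x$ near $x(s)$, let $\ff_s$ be the set of preimages of $x$ near $s$, and put $\Pi_s(x)=\sum_{z\in\ff_s}\Pi(z)$. The system \emph{splits at $s$} if $\Pi_s$ is holomorphic at $x(s)$.
\end{definition}

\begin{corollary}\label{easy}
The system splits at $r\in\mathbf r$ if no other point of $\Sigma$ has the same coordinates $(x,y)$.
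\end{corollary}
\begin{proof}
Here $\Pi_r^{[0]}$ is the spectral projector of $L^{[0]}(x)$ on all its eigenvalues near $y(r)$. It is holomorphic at $x(r)$, and Lemma~\ref{cont} applies.
\end{proof}

\subsection{Correlators}\label{Scorr}

Put $K(z^a(x),z^b(x'))=\big(G(x)^{-1}G(x')\big)_{ab}/(x-x')$. The \emph{correlators} are
\begin{equation}\label{W}
W_1(z)=-\hbar^{-1}\Tr\Pi(z)L(x),\qquad
W_n(z_1,\dots,z_n)=(-1)^{n+1}\sum_{\sigma\ n\text{-cycle}}\ \prod_{i=1}^nK(z_i,z_{\sigma(i)})\quad(n\geq2),
\end{equation}
and $\omega_n=W_n\,\dd x_1\cdots\dd x_n$. They are those of \cite[\S2.1]{BBE}, because the exponentials in $\Psi$ cancel around each cycle. They are symmetric, so we may write $W(A)$ or $\omega(A)$ for a finite set $A$ of points.

Fix generic points $z_j$, called spectators. For a set $J$ of $m\geq1$ of their indices, define
\begin{equation}\label{N}
N_J(x)=(-1)^m\sum_{\substack{(j_1,\dots,j_m)\\ \text{ordering of }J}}\frac{\Pi(z_{j_1})\cdots\Pi(z_{j_m})}{(x-x_{j_1})(x_{j_1}-x_{j_2})\cdots(x_{j_m}-x)},
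\qquad N_\emptyset(x)=-\frac{L(x)}\hbar .
\end{equation}
Take commuting variables $\eps_j$ with $\eps_j^2=0$, and let $\eps_J=\prod_{j\in J}\eps_j$. Put
\[
N=\sum_J\eps_JN_J,\qquad W_\eps(A)=\sum_J\eps_J\,W(A\cup z_J).
\]

\begin{lemma}\label{cyc}
Let $A$ be a non-empty set of distinct sheets above a generic $x$. Then
\begin{equation}\label{cycles}
W_\eps(A)=(-1)^{|A|+1}\sum_{\sigma\ \mathrm{cycle\ on}\ A}\ \prod_{a\in A}(G^{-1}NG)_{a,\sigma(a)} .
\end{equation}
In particular,
\begin{equation}\label{trace}
W(z,z_J)=\Tr\Pi(z)N_J(x).
\end{equation}
\end{lemma}
\begin{proof}
For $|A|=1$ and $J=\emptyset$ this is the definition of $W_1$. In the other cases, a cycle on $A\cup z_J$ is a cycle $\sigma$ on $A$ with a chain of spectators inserted in each edge $a\to b=\sigma(a)$. Give each spectator the sign $-1$. The chains through a non-empty set $I$ of spectators then contribute $(G^{-1}N_IG)_{ab}$. An empty chain has $a\neq b$, so $K$ is regular there, with value $-(G^{-1}\partial_xG)_{ab}$. This equals $(G^{-1}N_\emptyset G)_{ab}$, since $\hbar\partial_xG=LG-G\,\partial_xS$ and $S$ is diagonal.
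\end{proof}

By \eqref{trace}, $\omega_n$ is meromorphic on $\Sigma^n$. Moreover, the following are power series in $\hbar$:
\[
\widetilde\omega_1=\omega_1-\hbar^{-1}\omega_1^{(0)}\quad\text{where }\ \omega_1^{(0)}=-y\,\dd x,
\qquad\qquad \widetilde\omega_n=\omega_n\quad(n\geq2).
\]

\begin{lemma}\label{diag}
The poles of $\omega_n$ lie on divisors $z_i=\mathrm{const}$, except for a double pole of $\omega_2^{[0]}$ on the diagonal. Near a generic point of the diagonal, $\omega_2-\dd x_1\dd x_2/(x_1-x_2)^2$ is regular.
\end{lemma}
\begin{proof}
By \eqref{trace}, any other pole lies on $x_i=x_j$. The kernel $K$ is regular there when the sheets differ. On $z_1=z_2$, the function $W_n-\delta_{n,2}(x_1-x_2)^{-2}$ has at most a simple pole. It is symmetric in $z_1,z_2$, so it has none.
\end{proof}

\subsection{Local loop equations}

\begin{proposition}\label{loop}
If the system splits at $r\in\mathbf r$, then the polynomial in $\eta$
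\begin{equation}\label{E}
\mathcal E_r(x,\eta)=\sum_{\mu\ \mathrm{partition\ of}\ \ff_r}\ \prod_{A\in\mu}\Big(\delta_{|A|,1}\,\eta+\hbar^{|A|}W_\eps(A)\Big)
\end{equation}
has coefficients holomorphic at $x=x(r)$.
\end{proposition}
\begin{proof}
Expand the principal minor of $\eta+\hbar\,G^{-1}NG$ on the sheets $\ff_r$ as a sum over permutations, and group the permutations by their partition into cycles. By \eqref{cycles}, the result is \eqref{E}. Hence
\[
\mathcal E_r(x,\eta)=\det\big(1-\Pi_r+\Pi_r(\eta+\hbar N)\Pi_r\big),
\]
and both $\Pi_r$ and $N$ are holomorphic at $x(r)$.
\end{proof}

\section{Topological expansion}\label{S3}

\subsection{The TT property and the recursion}

\begin{definition}
The \emph{weak pole property} holds if all poles of the $\widetilde\omega_n$ lie on divisors $z_i\in\mathbf r$, apart from the diagonal pole of $\omega_2^{[0]}$. The \emph{TT property} \cite[\S3.5]{BBE} holds if, in addition,
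\[
\omega_n=\sum_{g\geq0}\hbar^{2g-2+n}\,\omega_n^{(g)}\qquad\text{for all }n\geq1,
\]
and $\omega_2^{(0)}$ has no pole off the diagonal.
\end{definition}

If $\Sigma$ is the sphere, let $B=\dd z_1\dd z_2/(z_1-z_2)^2$, and fix a base point $o\notin\mathbf r$. For a set $A$ of sheets above $x$, put
\begin{equation}\label{R}
\mathcal R(A;z_J)=\sum\ \prod_{i=1}^{\ell}\widetilde\omega(A_i\cup z_{J_i}).
\end{equation}
The sum is over the partitions $\{A_1,\dots,A_\ell\}$ of $A$ into any number $\ell$ of non-empty blocks, and over the decompositions $J=J_1\sqcup\dots\sqcup J_\ell$ into possibly empty parts. Under TT, let $\mathcal R^{(g)}$ be the same sum with factors $\omega^{(g_i)}(A_i\cup z_{J_i})$, summed also over $\sum_ig_i+|A|-\ell=g$, with no factor $\omega_1^{(0)}$.

\begin{theorem}\label{main}
The following are equivalent.
\begin{itemize}
\item[\rm(i)] The TT property holds.
\item[\rm(ii)] $\Sigma$ has genus $0$, the weak pole property holds, and the system splits at every $r\in\mathbf r$.
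\end{itemize}
In that case $\omega_2^{(0)}=B$ and, for $2g-2+n>0$ and $J=\{2,\dots,n\}$,
\begin{equation}\label{TR}
\omega_n^{(g)}(z_1,z_J)=-\sum_{r\in\mathbf r}\Res_{z\to r}\Big(\int_o^zB(z_1,\cdot)\Big)\sum_{\emptyset\neq Z\subseteq\ff_r\setminus\{z\}}\frac{\mathcal R^{(g)}(\{z\}\cup Z;z_J)}{\prod_{z'\in Z}\big(\omega_1^{(0)}(z')-\omega_1^{(0)}(z)\big)} .
\end{equation}
\end{theorem}

Formula \eqref{TR} is the recursion of \cite{BoE}. At a simple ramification point with local involution $\sigma_r$, the only subset is $Z=\{\sigma_r(z)\}$, and its term is odd under $\sigma_r$. Averaging the integrand over $\sigma_r$ turns the contribution of $r$ into
\[
\Res_{z\to r}\frac{\frac12\int_{\sigma_r(z)}^zB(z_1,\cdot)}{\omega_1^{(0)}(z)-\omega_1^{(0)}(\sigma_r(z))}
\Big[\omega_{n+1}^{(g-1)}(z,\sigma_r(z),z_J)+\mathop{{\sum}'}_{\substack{h+h'=g\\ I\sqcup I'=J}}\omega^{(h)}(z,z_I)\,\omega^{(h')}(\sigma_r(z),z_{I'})\Big],
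\]
where the prime excludes $\omega_1^{(0)}$. This is the formula of \cite[Theorem 3.1]{BBE}, with holomorphic term $H_n^{(g)}=0$. So Theorem~\ref{main} contains (A).

\subsection{Solving the loop equations}

\begin{proof}[Proof that {\rm(ii)} implies {\rm(i)} and \eqref{TR}]
Fix $r\in\mathbf r$ and $z\in\ff_r$, and evaluate \eqref{E} at $\eta=y(z)$. The factor of a singleton $\{z'\}$ becomes $y(z)-y(z')$ plus $\hbar$ times a generating series of $\widetilde\omega$'s. Expand these factors. The difference $y(z)-y(z')$ vanishes for $z'=z$, so the coefficient of $\eps_J$ reads
\begin{equation}\label{key}
\frac{[\eps_J]\,\mathcal E_r(x,y(z))\ \dd x\prod_{j\in J}\dd x_j}{\hbar\prod_{z'\in\ff_r\setminus\{z\}}\big(y(z)-y(z')\big)}
=\widetilde\omega_n(z,z_J)+\sum_{\emptyset\neq Z\subseteq\ff_r\setminus\{z\}}\frac{\hbar^{|Z|}\,\mathcal R(\{z\}\cup Z;z_J)}{\prod_{z'\in Z}\big(\omega_1^{(0)}(z')-\omega_1^{(0)}(z)\big)} .
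\end{equation}
The form $\dd x$ vanishes at $r$ to order $|\ff_r|-1$. Each of the $|\ff_r|-1$ differences $y(z)-y(z')$ has a simple zero, because $y$ is a local coordinate. By Proposition~\ref{loop}, the left side is therefore holomorphic at $r$. So \eqref{key} gives the polar part of $\widetilde\omega_n$ at $r$.

A $1$-form $\varphi$ on the sphere with poles only in $\mathbf r$ satisfies $\varphi(z_1)=\sum_r\Res_{z\to r}\big(\int_o^zB(z_1,\cdot)\big)\varphi(z)$, by the residue theorem. The weak pole property and Lemma~\ref{diag} let us apply this to $\widetilde\omega_n-\delta_{n,2}B$. We get, for all $n\geq1$,
\begin{equation}\label{master}
\widetilde\omega_n(z_1,z_J)=\delta_{n,2}B-\sum_{r\in\mathbf r}\Res_{z\to r}\Big(\int_o^zB(z_1,\cdot)\Big)\sum_{\emptyset\neq Z\subseteq\ff_r\setminus\{z\}}\frac{\hbar^{|Z|}\,\mathcal R(\{z\}\cup Z;z_J)}{\prod_{z'\in Z}\big(\omega_1^{(0)}(z')-\omega_1^{(0)}(z)\big)} .
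\end{equation}

Since $|Z|\geq1$, this is a recursion on the order in $\hbar$, and it starts with $\widetilde\omega_n^{[0]}=\delta_{n,2}B$. Attach to $\widetilde\omega_n^{[k]}$ the number $g=(k-n+2)/2$. We claim that $\widetilde\omega_n^{[k]}=0$ unless $g$ is a non-negative integer. This is true for $k=0$. For $k\geq1$, each term on the right of \eqref{master} is built from a product $\prod_{i=1}^\ell\widetilde\omega_{n_i}^{[k_i]}$ with
\[
\sum_ik_i=k-|Z|,\qquad\sum_in_i=n+|Z|,\qquad\ell\leq|Z|+1 .
\]
Hence all $k_i<k$, and
\begin{equation}\label{count}
g=\sum_ig_i+(|Z|+1-\ell).
\end{equation}
The claim follows by induction, and with it TT. By \eqref{count}, the coefficient of $\hbar^{2g-2+n}$ in \eqref{master} is \eqref{TR}.
\end{proof}

\subsection{Necessity of the conditions}

\begin{lemma}\label{genus}
If TT holds, then $\Sigma$ has genus $0$.
\end{lemma}
\begin{proof}
Write $\pi=vw$ with a meromorphic column $v$ and a meromorphic row $w$. For $n\geq2$, $W_n^{[0]}$ is given by \eqref{W} with $K$ replaced by $\kappa(z_1,z_2)=w(z_1)v(z_2)/(x_1-x_2)$. Let $\Sigma^\circ$ be the complement of the poles of $v,w,x$ and the zeroes of $\dd x$. The numerator of $\kappa$ vanishes on distinct sheets above the same $x$, so $\kappa$ is holomorphic on $\Sigma^\circ\times\Sigma^\circ$ off the diagonal.

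Suppose the genus is positive. Each form $\omega_2^{[0]}(z_1,\cdot)$ has a double pole, hence has zeroes. The zero curve of $\omega_2^{[0]}$ avoids the diagonal, so none of its components is horizontal or vertical. It therefore contains a point $(z_1,z_2)\in\Sigma^\circ\times\Sigma^\circ$. Exchanging $z_1$ and $z_2$ if necessary, we have $\kappa(z_1,z_2)=0$. Put
\[
f_1(z)=\kappa(z_1,z)\kappa(z,z_2),\qquad f_2(z)=\kappa(z_2,z)\kappa(z,z_1).
\]
The product $f_1f_2=W_2^{[0]}(z_1,\cdot)\,W_2^{[0]}(z_2,\cdot)$ is not identically zero. By TT, $W_3^{[0]}=W_4^{[0]}=0$. First, $0=W_3^{[0]}(z_1,z_2,z)=\kappa(z_2,z_1)f_1(z)$ gives $\kappa(z_2,z_1)=0$. Then only two cycles survive in the four-point function:
\[
0=-W_4^{[0]}(z_1,z_2,z,z')=f_1(z)f_2(z')+f_1(z')f_2(z).
\]
Letting $z'\to z$ gives $f_1f_2\equiv0$, a contradiction.
\end{proof}

\begin{proof}[Proof that {\rm(i)} implies {\rm(ii)}]
The weak pole property is part of TT, and the genus is $0$ by Lemma~\ref{genus}. Splitting at $r$ follows from Corollary~\ref{easy}, unless another point of $\Sigma$ has the same $(x,y)$ as $r$. That case is covered by Proposition~\ref{split}.
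\end{proof}

\section{Application to the $q$-th reductions of KP}\label{S4}

\subsection{The string equation and its times}

Let $R$ be the ring of power series in $\hbar$ whose coefficients are smooth functions of $t$ on an interval, and let $D=\hbar\partial_t$. A dot denotes $\partial_t$. Let $P,Q\in R[D]$ be monic of orders $p,q\geq1$, with
\[
[P,Q]=\hbar .
\]
Let $\Lambda=Q^{1/q}=D+\cdots$ be the monic root in the ring $R((D^{-1}))$ of pseudodifferential operators. Every element of this ring is uniquely a series $\sum_{l\leq m}a_l\Lambda^l$ with $a_l\in R$.

Write $P=\sum_{l\leq p}c_l\Lambda^l$. If $m$ is the largest index with $\dot c_m\neq0$, then $[P,Q]$ has leading term $-q\hbar\,\dot c_mD^{m+q-1}$. So $m=1-q$, and
\begin{equation}\label{times}
c_l=t_l\quad(1-q<l\leq p),\qquad c_{1-q}=t_{1-q}-t/q,
\end{equation}
with constants $t_l\in\C[[\hbar]]$, called the \emph{times}. Those with $l\geq0$ appear in the usual formula $P=\sum_{l\geq0}t_l\,(Q^{l/q})_+$. The others are the integration constants of the string equation. In \cite{BBE} all these constants are treated as numbers, independent of $\hbar$. We shall see that this is exactly the condition for TT.

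\subsection{Lax pair and spectral curve}

The operators $D^jQ^m$, with $0\leq j<q$ and $m\geq0$, form a basis of $R[D]$ as a left $R$-module. Let $\DD=(1,D,\dots,D^{q-1})^T$. Define polynomial matrices $M=\sum_mM_mx^m$ and $L=\sum_mL_mx^m$ by
\begin{equation}\label{fold}
D\,\DD=\sum_mM_m\,\DD\,Q^m,\qquad \DD\,P=-\sum_mL_m\,\DD\,Q^m .
\end{equation}
If $Q\psi=x\psi$ and $P\psi=-\hbar\partial_x\psi$, then $\DD\psi$ solves $\hbar\partial_t\Psi=M\Psi$ and $\hbar\partial_x\Psi=L\Psi$. So this is the Lax pair of \cite[\S5.2]{BBE}. Computing $D\,\DD\,P$ in two ways, with $Q^mP=PQ^m-m\hbar Q^{m-1}$, gives
\begin{equation}\label{zc}
\hbar\partial_tL-\hbar\partial_xM=[M,L].
\end{equation}

Modulo $\hbar$, the operator $D$ becomes a commuting variable $z$, and $Q,P$ become polynomials $X(z),Y(z)$. By \eqref{fold}, at $x=X(z)$ the vector $(1,z,\dots,z^{q-1})^T$ is an eigenvector of $M^{[0]}$ with eigenvalue $z$, and of $L^{[0]}$ with eigenvalue $-Y(z)$.

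The string equation gives $Y'\dot X-X'\dot Y=1$, so $X'$ and $Y'$ have no common zero. By L\"uroth's theorem, a subfield of $\C(z)$ containing a non-constant polynomial is generated by a polynomial. Thus $X$ and $Y$ are polynomials in a polynomial generator $\phi$ of $\C(X,Y)$. As $\phi'$ divides $X'$ and $Y'$, the degree of $\phi$ is $1$. Hence, for every $t$, we are in the setting of Section~\ref{S2}. The curve $\Sigma$ is the $z$-sphere, $x=X$, $y=-Y$, and $\mathbf r$ is the set of zeroes of $X'$.

\begin{theorem}\label{kp}
The system $\hbar\partial_x\Psi=L\Psi$ has the TT property if and only if the times \eqref{times} are independent of $\hbar$. Its correlators are then given by \eqref{TR}, with $\omega_1^{(0)}=Y\dd X$ and $\omega_2^{(0)}=B$.
\end{theorem}

By Theorem~\ref{main}, it suffices to check splitting and to locate the poles. This takes the next two subsections.

\subsection{Finite points}

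For generic $x$, the projector $\Pi$ depends smoothly on $t$ by \eqref{rec}. We first show that, at fixed $x$,
\begin{equation}\label{teq}
\hbar\partial_t\Pi=[M,\Pi].
\end{equation}
Let $F=\hbar\partial_t\Pi-[M,\Pi]$. Differentiating $\Pi^2=\Pi$ gives $\Pi F+F\Pi=F$, and \eqref{zc} gives $\hbar\partial_xF=[L,F]$. The lowest coefficient of $F$ in $\hbar$ is thus killed by the injective map $T$ of the $x$-equation. So $F=0$.

Now fix $t$ and $s\in\C$. The sum $\Pi_s$ is defined on a dense open subset of a neighbourhood of $(X(s),t)$, and it solves \eqref{teq}. The eigenvalue of $M^{[0]}$ on the sheet $z$ is $z$ itself. So $\Pi_s^{[0]}$ is the spectral projector of $M^{[0]}$ on all its eigenvalues near $s$. Lemma~\ref{cont} with $\partial=\partial_t$ shows that the system splits at every $s\in\C$.

If $s\notin\mathbf r$, splitting means that $\Pi(z)$ is holomorphic at $s$. By \eqref{trace}, no $\widetilde\omega_n$ then has a pole along $z_i=s$.

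\subsection{The point at infinity}\label{Sinf}

To a pseudodifferential operator $\mathcal A=\sum a_l\Lambda^l$ attach the series $\langle\mathcal A\rangle=\sum a_l\zeta^l\in R((\zeta^{-1}))$, and set $x=\zeta^q$. The map $\langle\cdot\rangle$ is left $R$-linear, preserves orders and leading coefficients, and satisfies
\[
\langle\mathcal A\Lambda\rangle=\zeta\langle\mathcal A\rangle,\qquad\langle D\mathcal A\rangle=\hbar\partial_t\langle\mathcal A\rangle+\langle D\rangle\langle\mathcal A\rangle .
\]
Modulo $\hbar$ it is the change of variable $\zeta=X(z)^{1/q}$, and $1/\zeta$ is a local coordinate at $z=\infty$.

Let $\theta=\mathrm e^{2\mathrm i\pi/q}$, and define $V_{ja}=\langle D^j\rangle(\theta^a\zeta)$ for $0\leq j,a<q$. With $\Delta=\diag(1,\zeta,\dots,\zeta^{q-1})$, we have $\Delta^{-1}V=(\theta^{ja})_{j,a}+O(\zeta^{-1})$. Hence
\begin{equation}\label{Vbound}
\Delta^{-1}V=O(1),\qquad V^{-1}\Delta=O(1).
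\end{equation}

Applying $\langle\cdot\rangle$ to the first equation of \eqref{fold} gives $\hbar\partial_tV=MV-V\diag\big(\langle D\rangle(\theta^a\zeta)\big)$. So $VE_0V^{-1}$ is a projector solving \eqref{teq}. Now $V^{[0]}$ is the Vandermonde matrix of the roots of $X(z)=\zeta^q$. Therefore the leading term of $VE_0V^{-1}$ is $\pi(z)$, and the map $T$ of the $t$-equation has a left inverse meromorphic at $\zeta=\infty$. By \eqref{rec}, the Laurent expansion of $\Pi(z)$ at $z=\infty$ is
\[
\Pi(z)=VE_0V^{-1}.
\]

\emph{The case $n\geq2$.} By \eqref{Vbound}, $\Pi(z)=O(\zeta^{q-1})$. By \eqref{N}, $N_J=O(\zeta^{-2q})$ for $J\neq\emptyset$. Since $\dd x=q\zeta^{q-1}\dd\zeta$, formula \eqref{trace} gives $\omega_n=O(\zeta^{-2})\,\dd\zeta$ in each variable. So $\omega_n$ is regular at infinity.

\emph{The case $n=1$.} Put $c(\zeta)=\sum_{l=1-q}^pc_l\zeta^l$. The $c_l$ with $l>1-q$ commute with $D$, and $[D^j,c_{1-q}]$ has order at most $j-1$. Hence
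\[
\langle D^jP\rangle=c(\zeta)\langle D^j\rangle+O(\zeta^{j-q}).
\]
The second equation of \eqref{fold} becomes $LV=-V\diag\big(c(\theta^a\zeta)\big)+\Delta\cdot O(\zeta^{-q})$. By \eqref{Vbound},
\[
\hbar W_1=-(V^{-1}LV)_{00}=c(\zeta)+O(\zeta^{-q}).
\]
The sum of $\hbar W_1$ over the sheets is the polynomial $-\Tr L$, so $W_1$ has no term in $\zeta^{-q}$. Subtracting the order $\hbar^0$, we find
\[
\hbar\,\widetilde\omega_1=\Big(q\sum_{l=1-q}^p\big(t_l-t_l^{[0]}\big)\zeta^{l+q-1}+O(\zeta^{-2})\Big)\dd\zeta .
\]
This is regular at infinity exactly when the times are independent of $\hbar$.

Together with Lemma~\ref{diag}, this shows that condition (ii) of Theorem~\ref{main} holds exactly in that case. Theorem~\ref{kp} is proved. \hfill$\Box$

\section{Examples}\label{S5}

\subsection{$(p,q)=(3,2)$}

Take $Q=D^2-2u$ and $P=(Q^{3/2})_+=D^3-3uD-\frac32\hbar\dot u$. Then $c_{-1}=-\frac32u^2+\frac14\hbar^2\ddot u$, so \eqref{times} is the Painlev\'e I equation
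\[
3u^2-\tfrac12\hbar^2\ddot u=t-2t_{-1}.
\]
For $t_{-1}=0$, put $u_0=\sqrt{t/3}$. Then $X=z^2-2u_0$ and $Y=z^3-3u_0z$, and \eqref{TR} gives
\[
\omega_1^{(1)}=\frac{z^2+3u_0}{144\,u_0^2\,z^4}\,\dd z .
\]
This agrees with \cite[\S6.1]{BBE}, where the opposite sign of $y$ multiplies $\omega_n^{(g)}$ by $(-1)^n$. The choice $t_{-1}=\hbar$ also solves the string equation, but it creates a pole of $\widetilde\omega_1$ at infinity, and TT fails.

\subsection{Non-generic ramification}

For $P=D$ and $Q=D^q+t$ with $q\geq2$, all $q$ sheets meet at $z=0$. In the unitary $(q+1,q)$ models, $X$ is a rescaled Chebyshev polynomial. For $q\geq4$, it has several ramification points above the same branchpoint. Theorem~\ref{kp} covers both situations with no limiting argument, since each minor $\mathcal E_r$ involves only the sheets through $r$.

\appendix
\section{Splitting at double points}\label{app}

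\begin{proposition}\label{split}
If TT holds, the system splits at every $s\in\Sigma$ with $x(s)$ finite.
\end{proposition}
\begin{proof}
By Lemma~\ref{genus}, $\Sigma$ is the sphere, and so $\omega_2^{[0]}=B$. Put $x_0=x(s)$, choose a global coordinate $z$ that is finite on the fibre of $x_0$, and write $z_{ij}=z_i-z_j$.

\emph{Leading order.} Write $\pi(z)=v(z)w(z)/x'(z)$ with a rational column $v$ and a rational row $w$. Define $e_{12}=e(z_1,z_2)$ by $w(z_1)v(z_2)=e_{12}\,(x_1-x_2)/z_{12}$, so that $e(z,z)=1$. The relations $\omega_2^{[0]}=B$ and $\omega_3^{[0]}=0$ read
\[
e_{12}e_{21}=1,\qquad e_{12}e_{23}e_{31}=e_{13}e_{32}e_{21}.
\]
So $e_{12}e_{23}e_{31}$ has square $1$, and it equals $1$ by its value on the diagonal. Fixing $z_3$, we get $e_{12}=e_{13}/e_{23}$. After rescaling $v$ and $w$ we may thus assume
\begin{equation}\label{bez}
w(z_1)v(z_2)=\frac{x_1-x_2}{z_{12}} .
\end{equation}
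The values of $v$ span $\C^d$, and so do those of $w$. By \eqref{bez}, $v$ and $w$ are then holomorphic at each point $s'$ of the fibre. It follows that
\[
\Pi_{s'}^{[0]}(x)=\frac1{2\mathrm i\pi}\oint_{s'}\frac{v(z)w(z)\,\dd z}{x(z)-x}
\]
is holomorphic at $x_0$. Call $\pi_{s'}$ its value there. These projectors add up to $1$.

\emph{Higher orders.} Suppose that $k\geq1$ is the first order at which $\Pi_s$ has a pole at $x_0$. Let $\delta\neq0$ be the leading Laurent coefficient of $\Pi_s^{[k]}$. From $\Pi_s^2=\Pi_s$ we get $\pi_s\delta+\delta\pi_s=\delta$, that is,
\[
\pi_s\delta\pi_s=(1-\pi_s)\delta(1-\pi_s)=0 .
\]
To reach a contradiction, it is enough to show that $\pi_{s_1}\delta\pi_{s_2}=0$ for all $s_1\neq s_2$ in the fibre.

Let $J=\{1,\dots,m\}$ with $m\geq k+2$. By \eqref{trace} and TT, $\Tr\Pi_sN_J=O(\hbar^{m-1})$ has no term of order $\hbar^k$. The most singular part of that term at $x_0$ gives $\Tr\delta N_J^{[0]}(x_0)=0$. By \eqref{bez}, this reads
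\begin{equation}\label{chi}
\sum_{\text{orderings of }J}\frac{\chi(z_{j_m},z_{j_1})}{z_{j_1j_2}\cdots z_{j_{m-1}j_m}}=0,
\qquad\chi(z,z')=\frac{w(z)\,\delta\,v(z')}{(x(z)-x_0)(x(z')-x_0)} .
\end{equation}
Fix generic $z_3,\dots,z_m$, and let $z_1,z_2$ vary near $s_1,s_2$. Unless $1$ and $2$ are the two ends of the ordering, the corresponding term is holomorphic in $z_1$ or in $z_2$. The remaining terms add up to $\big(\chi(z_2,z_1)+(-1)^{m-1}\chi(z_1,z_2)\big)\,C$, where
\[
C=\sum_{\text{orderings of }\{3,\dots,m\}}\frac1{z_{1j_3}z_{j_3j_4}\cdots z_{j_m2}}=\frac1{z_{12}}\prod_{j=3}^m\frac{z_{12}}{z_{1j}z_{j2}} .
\]
The product formula follows by induction on $m$. Indeed, inserting $z_j$ in an edge $a\to b$ multiplies a term by $1/z_{aj}-1/z_{bj}$, and the sum over the edges telescopes.

So $C$ is holomorphic and non-zero at $(s_1,s_2)$. Multiply \eqref{chi} by $v(z_1)w(z_2)/C$ and take the residues at $z_1=s_1$ and $z_2=s_2$. We obtain
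\[
\Res_{z_1\to s_1}\Res_{z_2\to s_2}\chi(z_2,z_1)\,v(z_1)w(z_2)\,\dd z_1\dd z_2+(-1)^{m-1}\pi_{s_1}\delta\pi_{s_2}=0 .
\]
The first term does not depend on $m$. Two consecutive values of $m$ give $\pi_{s_1}\delta\pi_{s_2}=0$.
\end{proof}

\end{document}
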